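\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{d-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sspan}{span}

\begin{document}

\title[Simplex Averaging Operators: Strong-Type Bounds]{Simplex Averaging Operators: Strong-Type Bounds\\ from a Single Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the bounds of Iosevich, Palsson, and Sovine for the $k$-simplex averaging operators $S^k$ in dimensions $d\geq k$. The argument rests on one change of variables, and it upgrades their restricted strong-type bounds to strong type. In particular $S^k\colon L^k\times\cdots\times L^k\to L^k$. The same change of variables gives the endpoint estimate for spherical averages, and with it the bound $S^2\colon L^{\frac{d+1}{d}}\times L^{\frac{d+1}{d}}\to L^{\frac{d+1}{2d}}$.
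\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq k$ and points $u_1,\ldots,u_k\in\R^d$ which, together with the origin, lie at mutual distance one. Averaging over all rotations and reflections of this configuration gives the $k$-simplex averaging operator
\[
S^k(f_1,\ldots,f_k)(x):=\int_{O(d)}f_1(x-Ru_1)\cdots f_k(x-Ru_k)\,d\mu(R),
\]
with $\mu$ the Haar probability measure. Each $Ru_j$ is distributed according to the normalized surface measure $\sigma$ on $\Sph$. Thus $S^1f=f*\sigma$ is the spherical average, and $T:=S^2$ is the triangle average.

Iosevich, Palsson, and Sovine \cite{IPS} prove two main theorems about these operators, and we reprove both. The first concerns triangles.

\begin{theorem}\label{t1}
Let $d\geq2$. Then
\[
T\colon L^{\frac{d+1}{d}}(\R^d)\times L^{\frac{d+1}{d}}(\R^d)\to L^s(\R^d)\quad\text{whenever}\quad \tfrac{d+1}{2d}\leq s\leq1.
\]
The pairs $(\frac1p,\frac1q)$ for which $T\colon L^p\times L^q\to L^1$ are exactly the points of the closed triangle with vertices $(0,1)$, $(1,0)$, and $(\frac{d}{d+1},\frac{d}{d+1})$.
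\end{theorem}

\noindent The second is proved in \cite{IPS} in restricted strong-type form, that is, for indicator functions. We obtain it for all functions.

\begin{theorem}\label{t2}
For every $d\geq k$,
\begin{align}
&S^k\colon L^k(\R^d)\times\cdots\times L^k(\R^d)\to L^k(\R^d),\label{main}\\
&S^k\colon L^{k\frac{d+1}{d}}(\R^d)\times\cdots\times L^{k\frac{d+1}{d}}(\R^d)\to L^{d+1}(\R^d).\label{second}
\end{align}
\end{theorem}

\noindent The substantial part is \eqref{main}, whose proof consists of Sections \ref{s:width} and \ref{s:main} alone. We attach to a function $g\geq0$ and a point $x$ numbers $w_1,\ldots,w_d$, which measure how far the mass of $g$ on the unit sphere about $x$ is from lying in a subspace. A change of variables shows that $w_1\cdots w_k$ has integral at most $C\|g\|_1^k$. H\"older's inequality then gives the pointwise bounds
\[
S^k(g^{1/k},\ldots,g^{1/k})^k\lesssim w_1\cdots w_k,\qquad S^1\big(g^{\frac{d}{d+1}}\big)^{d+1}\lesssim w_1\cdots w_d.
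\]
The first of these yields \eqref{main}, and the second yields everything else. Beyond basic integration theory we quote only the area formula and the Riesz--Thorin theorem.

Throughout, functions are nonnegative and Borel, which is no loss because $S^k$ is a positive operator. Constants implied by $\lesssim$ depend only on $d$ and the exponents. We assume $d\geq2$, since for $d=k=1$ Theorem \ref{t2} is Minkowski's inequality.

\section{The Argument of Iosevich, Palsson, and Sovine}

The proof of the restricted form of \eqref{main} in \cite{IPS} writes $\|S^k(1_{E_1},\ldots,1_{E_k})\|_k^k$ as an integral over $k$ rotations and covers $O(d)^k$ by small neighborhoods. On each neighborhood an algorithm retains one vertex per rotation, so that the retained vectors are independent and the $m$th carries one of the $m$ smallest sets. The other factors are discarded, which is what confines the argument to indicator functions. What remains is estimated in coordinate charts, using an analysis of tangent hyperplanes and the inverse function theorem.

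We keep one observation from that proof: $m$ of the vectors $Ru_j$ cannot all lie in a subspace of dimension less than $m$. Two changes remove the rest. First, we weight the integral by the Jacobian, so that one global change of variables replaces the covering and the charts. Second, we rank the vertices by the values of a function rather than by the measures of sets. Ranking does not change a product, so H\"older's inequality replaces the selection algorithm.

For Theorem \ref{t1} our route is a condensed form of the one in \cite{IPS}, except that we prove the spherical estimate which is quoted there.

\section{Background}

Greenleaf, Iosevich, Krause, and Liu \cite{GIKL} proved the restricted form of \eqref{main} for $k=d=2$, using the planar case of the change of variables below. The $L^1$ identity \eqref{identity} is also theirs. They left the strong type $(2,2,2)$ open, but that case can be deduced from the nonlinear Loomis--Whitney inequality of Bennett, Carbery, and Wright \cite{BCW}, and we claim no novelty for it. Cho, Lee, and Shuin \cite{CLS} treat related averages by the nonlinear Brascamp--Lieb inequality. We are not aware of an earlier proof of the strong-type bound \eqref{main} for all $d\geq k$. Further bounds in higher dimensions are due to Cook, Lyall, and Magyar \cite{CLM} and, for triangles with $d\geq4$, to Iosevich, Palsson, and Pham \cite{IPP}.

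The bound $S^1\colon L^{\frac{d+1}{d}}\to L^{d+1}$ is due to Strichartz \cite{Str} and Littman \cite{Lit}. Oberlin \cite{Obe} and Schlag \cite{Sch} gave arguments of restricted weak type that avoid the Fourier transform. Determinant-weighted multilinear integrals were used for $k$-plane transforms by Drury \cite{Dru} and Christ \cite{Chr}. Gressman \cite{Gre1,Gre2} developed a far more general method, which combines a Kakeya--Brascamp--Lieb inequality with a nonconcentration estimate. Our derivation of the spherical bound is an elementary instance of that scheme, and \eqref{busemann} is a non-sharp variant of Busemann's random simplex inequality \cite{Bus}. The localization that reaches $s<1$ is the idea of Grafakos and Kalton \cite{GK}, as applied in \cite{IPS}.

\section{An $L^1$ Bound for Products of Widths}\label{s:width}

For an integrable $h\geq0$ on $\Sph$ and $1\leq m\leq d$, define the $m$th \emph{width}
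\[
w_m(h):=\inf_{\dim V<m}\int_{\Sph}h(\omega)\dist(\omega,V)\,d\sigma(\omega),
\]
where $V$ runs over linear subspaces of $\R^d$. For $0\leq g\in L^1(\R^d)$ put $g_x(\omega):=g(x-\omega)$, which is integrable on $\Sph$ for almost every $x$. The infimum may be restricted to a countable dense family of subspaces, so $w_m(g_x)$ is measurable in $x$.

\begin{proposition}\label{p:width}
If $1\leq k\leq d$ and $0\leq g\in L^1(\R^d)$, then
\[
\int_{\R^d}w_1(g_x)\cdots w_k(g_x)\,dx\lesssim\|g\|_1^k.
\]
\end{proposition}

\begin{proof}
Write $|\omega_1\wedge\cdots\wedge\omega_m|$ for the $m$-dimensional volume of the parallelepiped spanned by $\omega_1,\ldots,\omega_m$. Volume is base times height:
\begin{equation}\label{height}
|\omega_1\wedge\cdots\wedge\omega_m|=|\omega_1\wedge\cdots\wedge\omega_{m-1}|\,\dist\big(\omega_m,\sspan\{\omega_1,\ldots,\omega_{m-1}\}\big).
\end{equation}
Set
\[
I_k(g_1,\ldots,g_k):=\int_{\R^d}\int_{(\Sph)^k}\prod_{i=1}^kg_i(x-\omega_i)\,|\omega_1\wedge\cdots\wedge\omega_k|\,d\sigma^k(\omega)\,dx.
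\]
Integrating in $\omega_k,\ldots,\omega_1$ in turn and using \eqref{height} gives $I_k(g,\ldots,g)\geq\int w_1(g_x)\cdots w_k(g_x)\,dx$. It therefore suffices to prove
\begin{equation}\label{Ik}
I_k(g_1,\ldots,g_k)\lesssim\|g_1\|_1\cdots\|g_k\|_1.
\end{equation}

\noindent\textit{(A) The case $k=d$:} Consider the map between manifolds of dimension $d^2$ given by
\[
\Phi\colon\R^d\times(\Sph)^d\to(\R^d)^d,\qquad\Phi(x,\omega)=(x-\omega_1,\ldots,x-\omega_d).
\]
Its differential sends $(v,\tau_1,\ldots,\tau_d)$, where $\tau_i\perp\omega_i$, to $(v-\tau_1,\ldots,v-\tau_d)$. Split the $i$th copy of $\R^d$ in the target as $\R\omega_i\oplus\omega_i^\perp$. The differential is then block triangular, with diagonal blocks $v\mapsto(v\cdot\omega_i)_{i=1}^d$ and minus the identity. So the Jacobian is $J\Phi=|\omega_1\wedge\cdots\wedge\omega_d|$.

Suppose $\Phi(x,\omega)=(y_1,\ldots,y_d)$ and $J\Phi(x,\omega)\neq0$. The vectors $y_1-y_i=\omega_i-\omega_1$, $i\geq2$, are independent, so the points equidistant from $y_1,\ldots,y_d$ form a line. The point $x$ lies on this line at distance one from $y_1$, and it determines $\omega$. Hence $\Phi$ is at most two-to-one on $\{J\Phi\neq0\}$. By the area formula \cite[\S3.2]{Fed}, $\int(G\circ\Phi)\,J\Phi\leq2\int G$ for Borel $G\geq0$, with the Riemannian volume on each side. Taking $G=g_1\otimes\cdots\otimes g_d$ gives \eqref{Ik}.

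\medskip
\noindent\textit{(B) The case $k<d$:} Both sides of \eqref{Ik} are countably additive in $g_1$, so we may assume that $g_1$ is supported in a ball $B(y,1)$. Let $\chi=1_{B(y,3)}$. Whenever $g_1(x-\omega_1)\neq0$, we have $\chi(x-\omega)=1$ for all $\omega\in\Sph$. Also, for a proper subspace $V$, the integral $\int\dist(\omega,V)\,d\sigma(\omega)$ is positive and depends only on $d$ and $\dim V$. Integrating out $\omega_d,\ldots,\omega_{k+1}$ by \eqref{height} gives
\[
I_d(g_1,\ldots,g_k,\chi,\ldots,\chi)=c_{d,k}\,I_k(g_1,\ldots,g_k),\qquad c_{d,k}>0,
\]
and (A) applies to the left side.
\end{proof}

\section{Applications to the Spherical and Triangle Averaging Operators}

\subsection{Application to the spherical averaging operator}
A reader willing to quote \eqref{sphere}, as is done in \cite{IPS}, may skip this subsection. We claim that every integrable $h\geq0$ satisfies
\begin{equation}\label{busemann}
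\Big(\int_{\Sph}h^{\frac{d}{d+1}}\,d\sigma\Big)^{d+1}\lesssim w_1(h)\cdots w_d(h).
\end{equation}
Take $\lambda_m>w_m(h)$ and subspaces $V_m$ with $\dim V_m<m$ and $\int h\dist(\cdot,V_m)\,d\sigma<\lambda_m$. Choose orthonormal vectors $e_d,e_{d-1},\ldots,e_1$, in that order, with $e_m\perp V_m$. This is possible because $e_m$ is subject to at most $(m-1)+(d-m)=d-1$ linear conditions. Put
\[
N(y):=\sum_{m=1}^d\frac{|y\cdot e_m|}{\lambda_m}.
\]
Since $|\omega\cdot e_m|\leq\dist(\omega,V_m)$, we have $\int hN\,d\sigma\leq d$. In polar coordinates, $\int N^{-d}\,d\sigma$ is a constant times the volume of $\{N\leq1\}$, and this set lies in a box with sides $2\lambda_1,\ldots,2\lambda_d$. By H\"older's inequality,
\[
\Big(\int h^{\frac{d}{d+1}}\,d\sigma\Big)^{d+1}\leq\Big(\int hN\,d\sigma\Big)^d\int N^{-d}\,d\sigma\lesssim\lambda_1\cdots\lambda_d.
\]
Letting $\lambda_m\downarrow w_m(h)$ proves \eqref{busemann}.

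Now take $g=f^{\frac{d+1}{d}}$ and $h=g_x$. The left side of \eqref{busemann} becomes $S^1f(x)^{d+1}$, so Proposition \ref{p:width} with $k=d$ gives
\begin{equation}\label{sphere}
\|S^1f\|_{d+1}\lesssim\|g\|_1^{\frac{d}{d+1}}=\|f\|_{\frac{d+1}{d}}.
\end{equation}

\subsection{Application to the triangle averaging operator}
We prove Theorem \ref{t1}. Substituting $y=x-Ru_1$ and using $|u_2-u_1|=1$, we find
\begin{equation}\label{identity}
\|T(f,g)\|_1=\int_{\R^d}f(y)\,S^1g(y)\,dy.
\end{equation}
By \eqref{sphere} and the trivial $L^1$ and $L^\infty$ bounds for $S^1$, this is $\lesssim\|f\|_p\|g\|_q$ at the three vertices in the theorem. The Riesz--Thorin theorem for $S^1$ fills in the triangle.

Conversely, suppose that $T\colon L^p\times L^q\to L^1$. Taking $f=g=1_{B(0,\rho)}$ and $\rho\to\infty$ forces $\frac1p+\frac1q\geq1$. Next take $f=1_{B(0,\delta)}$, and let $g$ be the indicator of the shell $1-\delta\leq|x|\leq1+\delta$. Then $S^1g=1$ on $B(0,\delta)$, so $\delta^d\lesssim\delta^{d/p+1/q}$ as $\delta\to0$. Hence $\frac dp+\frac1q\leq d$, and $\frac1p+\frac dq\leq d$ because \eqref{identity} is symmetric in $f$ and $g$. These three inequalities define the triangle.

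Finally, let $p=\frac{d+1}{d}$ and $\frac p2\leq s\leq1$, and normalize $\|f\|_p=\|g\|_p=1$. Let $a(y),b(y)\leq1$ be the $L^p$ norms of $f,g$ on $B(y,2)$. On $B(y,1)$ the function $T(f,g)$ depends only on the values of $f$ and $g$ in $B(y,2)$, so the $L^1$ bound gives $\int_{B(y,1)}T(f,g)\lesssim a(y)b(y)$. Since $2s\geq p$, we have $(ab)^s\leq a^p+b^p$. By Tonelli's theorem and Jensen's inequality,
\[
\int_{\R^d}T(f,g)^s\lesssim\int_{\R^d}\Big(\int_{B(y,1)}T(f,g)\Big)^sdy\lesssim\int_{\R^d}\big(a(y)^p+b(y)^p\big)\,dy=2|B(0,2)|.
\]
This proves Theorem \ref{t1}. \qed

\section{Strong-Type Bounds for $k$-Simplex Operators for $d\geq k$}\label{s:main}

We now prove Theorem \ref{t2}. H\"older's inequality on $O(d)$ gives $S^k(f_1,\ldots,f_k)\leq\prod_jS^1(f_j^k)^{1/k}$. By H\"older's inequality on $\R^d$ and \eqref{sphere},
\[
\|S^k(f_1,\ldots,f_k)\|_{d+1}\leq\prod_{j=1}^k\|S^1(f_j^k)\|_{d+1}^{1/k}\lesssim\prod_{j=1}^k\|f_j\|_{k\frac{d+1}{d}},
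\]
which is \eqref{second}. The remaining bound uses only Proposition \ref{p:width}.

\begin{proof}[Proof of \eqref{main}]
Normalize $\|f_j\|_k=1$ and put $g:=f_1^k+\cdots+f_k^k$, so that $f_j\leq g^{1/k}$ and $\|g\|_1=k$.

\medskip
\noindent\textit{(A) Vertices stay away from subspaces:} Let $R\in O(d)$ and $J\subseteq\{1,\ldots,k\}$, and let $V$ be a subspace with $\dim V<|J|$. Since $|u_j|=1$ and $u_i\cdot u_j=\frac12$ for $i\neq j$,
\[
\Big|\sum_{j\in J}a_jRu_j\Big|^2=\frac12\sum_{j\in J}a_j^2+\frac12\Big(\sum_{j\in J}a_j\Big)^2.
\]
Thus the $Ru_j$, $j\in J$, are independent, and their span contains a unit vector $e=\sum_{j\in J}a_jRu_j$ orthogonal to $V$. The same identity shows that $|a_j|\leq\sqrt2$. Therefore
\begin{equation}\label{away}
1=\sum_{j\in J}a_j\,(e\cdot Ru_j)\leq\sqrt2\sum_{j\in J}\dist(Ru_j,V).
\end{equation}

\noindent\textit{(B) Ranking the vertices:} Fix $x$ for which $h:=g_x$ is integrable. Let $h_1^*(R)\geq\cdots\geq h_k^*(R)$ be the numbers $h(Ru_1),\ldots,h(Ru_k)$ in decreasing order. Given $V$ with $\dim V<m\leq k$, apply \eqref{away} with $J$ indexing the $m$ largest of these numbers. This gives
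\[
h_m^*(R)\leq\sqrt2\sum_{j=1}^kh(Ru_j)\dist(Ru_j,V).
\]
Integrate in $R$, recalling that each $Ru_j$ has distribution $\sigma$, and take the infimum over $V$. The result is
\[
\int_{O(d)}h_m^*\,d\mu\leq\sqrt2\,k\,w_m(g_x).
\]

\noindent\textit{(C) Conclusion:} We have $\prod_jf_j(x-Ru_j)\leq\prod_jh(Ru_j)^{1/k}=\prod_mh_m^*(R)^{1/k}$. By H\"older's inequality and (B),
\[
S^k(f_1,\ldots,f_k)(x)^k\leq\prod_{m=1}^k\int_{O(d)}h_m^*\,d\mu\leq(\sqrt2\,k)^k\,w_1(g_x)\cdots w_k(g_x).
\]
Integrating in $x$ and applying Proposition \ref{p:width} gives $\|S^k(f_1,\ldots,f_k)\|_k^k\lesssim\|g\|_1^k=k^k$.
\end{proof}

The same proof gives \eqref{main} for any linearly independent unit vectors $u_1,\ldots,u_k$. One only replaces $\sqrt2$ by $\kappa^{-1/2}$, where $\kappa$ is the least eigenvalue of their Gram matrix.

\end{document}
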